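\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathsf P}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Existence, binding energy and stability of soliton molecules of any size in dispersion-managed optical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dispersion-managed link can carry molecules made of any number $N$ of solitons. The link is a uniform fiber interrupted by short two-step cells, and it is described by the Gabitov--Turitsyn averaged equation. Above a sharp threshold of the map strength, antiphase molecules exist for all $N$ in one and the same link. Their bond length and binding energy are found explicitly to leading order, and the binding energy per soliton saturates as $1-1/N$. For each $N$ they are linearly stable against all finite-energy perturbations, except in a thin set of resonant links. Below the threshold the solitons do not bind.
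\end{abstract}

\maketitle

Fibers with dispersion management (DM) support bound states of solitons. These were first seen in computations \cite{pare}, and molecules of two and three solitons were later produced in the laboratory \cite{exp2,exp3}. Each kind of molecule could serve as an additional symbol in a transmission line. One therefore needs to know how many solitons can be bound together, how strongly, and whether the compound survives perturbations.

So far these questions have been studied by approximate methods. A pair potential of molecular type was obtained in Ref.~\cite{hause}. Boudjem\^aa and Al Khawaja \cite{source} used sums of Gaussians in an averaged nonlinear Schr\"odinger equation (NLSE) with a quadratic potential. They found a nonzero binding energy for $N\le12$, saturating at $N\ge7$. Their potential is expulsive, however, and Ref.~\cite{alam} concluded that molecules in this model are only metastable. Later variational and numerical work treated higher-order equilibria \cite{higher} and molecules of up to seven solitons \cite{seven}. In the Gabitov--Turitsyn (GT) equation \cite{GT}, two-soliton molecules have been computed and found to require a sufficiently strong map \cite{twin}. The rigorous theory of that equation concerns mainly ground states \cite{ground}. We know of no published proof that a molecule with $N\ge3$ exists or is stable.

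In this work we give such a proof for every $N$, in links where the managed section is a small part of the period. At first, we calculate the interaction of two and three solitons. We then construct exact molecules, with estimates that do not depend on $N$, and obtain their binding energy. Finally, we establish their stability and show that the threshold is sharp. The forces involved are well known: the repulsion of antiphase tails \cite{KS}, cross-phase modulation \cite{xpm}, and intrachannel four-wave mixing \cite{fwm}. The Lyapunov--Schmidt reduction \cite{FW} and the use of the energy signature of eigenvalues \cite{krein} are standard tools for multi-pulse states.

\medskip

Pulses in a lossless DM fiber obey $iq_z+d(z)q_{tt}+2|q|^2q=0$. We consider a period consisting of a uniform fiber, whose dispersion equals the path average $\bar d>0$, followed by one cell of a symmetric two-step map. In the cell the accumulated dispersion $\int(d-\bar d)\,dz$ runs at constant speed from $0$ to $R$, then to $-R$, and back to $0$. Let $\ve$ be the ratio of the length of the cell to that of the uniform fiber. We write $T_r=e^{ir\partial_t^2}$ and $f_r=T_rf$, and measure time in units of the soliton width $\tau$. After rescaling $z$ and the amplitude, the GT equation \cite{GT} of this link reads
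\begin{equation}\label{gt}
iu_z+u_{tt}+\cN(u,u,u)=0,\qquad
\cN(f,g,h)=2f\bar gh+\frac{\ve}{L}\int_{-L}^{L}T_{-r}(f_r\bar g_rh_r)\,dr,
\end{equation}
where $L=R/\tau^2$ is the normalized map strength. Stationary states $u=e^{iz}U(t)$ solve
\begin{equation}\label{stat}
F(U)\equiv-U''+U-\cN(U,U,U)=0 .
\end{equation}
Equation (\ref{gt}) conserves the norm $P=\int|u|^2dt$ and the energy
\[
H=\int\big(|u_t|^2-|u|^4\big)dt-\ve\Lambda(u,u,u,u),\qquad
\Lambda(f,g,h,k)=\frac1{2L}\int_{-L}^L\!\int f_r\bar g_rh_r\bar k_r\,dt\,dr .
\]
With $\langle f,g\rangle={\rm Re}\int f\bar g\,dt$, the action $S=H+P$ has the gradient $2F$. Note that $F$ maps real functions to real functions.

For small $\ve$ there is a real even soliton $Q$ close to $s=\sech t$, as shown below. It belongs to a smooth family with propagation constants near $1$. Let $H_1(p)$ be the energy of the member with norm $p$. We define the binding energy of a molecule $U$ relative to $N$ free solitons that share its norm equally,
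\[
E_N=NH_1\big(P(U)/N\big)-H(U).
\]

The relevant pair potential is
\begin{equation}\label{pair}
\cU(x)=16e^{-x}-4\ve W(x),\qquad W(x)=\Lambda\big(s,s,s(\cdot-x),s(\cdot-x)\big).
\end{equation}
Put $a=\pi/(2L)$. For $L>\pi/2$ and small $\ve$, we will see that the outermost critical point $\Delta$ of $\cU$ is a minimum, with position and depth
\begin{equation}\label{bond}
\Delta=\frac{1}{1-a}\ln\frac1{a^2\ve}+O(\Delta^{-1}),\qquad
b=-\cU(\Delta)=16\,\frac{1-a}{a}\,e^{-\Delta}\big[1+O(\Delta^{-1})\big].
\end{equation}
Four-wave mixing enters through a strength $\gamma$ and a phase $\varphi$,
\begin{equation}\label{phase}
\gamma=\frac{|I|}{\pi},\qquad
\varphi=\frac{\Delta^2}{2L}+\frac\pi2-\frac{\pi^2}{8L}+\arg I\pmod{2\pi},\qquad
I=\frac12\int e^{-it^2/2L}\sech^2t\,dt .
\end{equation}
Here $\gamma>0$, because $\cos x\ge1-|x|$ gives ${\rm Re}\,I\ge1-\pi^2/(24L)>0$. Our results are the following.

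\medskip
\textbf{Theorem 1.} \textit{Let $L>\pi/2$. There are $\ve_0,C>0$, depending only on $L$, such that for all $0<\ve<\ve_0$ and all $N\ge2$, Eq.~(\ref{stat}) has a real solution in $H^2(\mathbb R)$ of the form}
\[
U=\sum_{j=1}^N(-1)^jQ(t-t_j)+w,\qquad \|w\|_\infty\le e^{-\Delta/2},\qquad |t_{j+1}-t_j-\Delta|\le C/\Delta .
\]
\textit{Its binding energy is positive and satisfies}
\begin{equation}\label{sat}
\left|\frac{E_N}{N}-\Big(1-\frac1N\Big)b\right|\le\frac{C\,b}{\Delta^2}.
\end{equation}

\textbf{Theorem 2.} \textit{Fix $L>\pi/2$ and $N\ge2$, with $(N,L)\ne(3,3\pi/4)$. There is a set $\Sigma\subset(-\pi,\pi)$, without accumulation points in this interval, with the following property. If $K\subset(-\pi,\pi)\setminus\Sigma$ is compact, $\ve<\ve_1(L,N,K)$ and $\varphi\in K$, then the molecule of Theorem 1 can be chosen linearly stable. That is, every $H^1$ solution of the linearization of Eq.~(\ref{gt}) about it is the sum of a part bounded in $H^1$ for all $z$ and a drift $z(c_1U'+ic_2U)$ of the overall position and phase.}

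\medskip
\textbf{Theorem 3.} \textit{Let $L<\pi/2$ and $P_0>0$. For sufficiently small $\ve$, every nonzero solution $U\in H^1(\mathbb R;\mathbb C)$ of Eq.~(\ref{stat}) with $P(U)\le P_0$ is a single soliton $e^{i\theta}Q(t-t_0)$.}
\medskip

We first construct the single soliton and control its tails in both time and frequency. Fix $\alpha<1$ and $\beta<\pi/2$, as close to these limits as needed, and put $G_{\xi,h}f(t)=e^{\xi t}f(t+ih)$. Let $X$ be the space of functions holomorphic in $|{\rm Im}\,t|<\beta$ for which
\[
\|f\|_X=\sup_{|\xi|\le\alpha,\ |h|\le\beta}\|G_{\xi,h}f\|_{H^1}<\infty ,
\]
with boundary values understood at $|h|=\beta$. By the three-lines theorem the supremum is attained at one of the four corners. Analytic continuation of the Galilean symmetry of $T_r$ gives
\begin{equation}\label{gal}
G_{\xi,h}T_r=e^{-ir\xi^2}T_rG_{\xi,h-2r\xi}.
\end{equation}
Choosing $h=0$, we obtain for $|r|\le L$
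\begin{equation}\label{decay}
|f(t)|\le C\|f\|_Xe^{-\alpha|t|},\qquad |f_r(t)|\le C\|f\|_Xe^{-\rho|t|},\qquad \rho=\min\Big(\alpha,\frac\beta{2L}\Big).
\end{equation}
We next apply Eq.~(\ref{gal}) to a cubic term and distribute the weight among its three factors. For real $\vartheta$, and up to a constant of modulus one, this gives
\begin{gather}
G_{\xi,h}T_{-r}\big(T_rf_1\,\overline{T_rf_2}\,T_rf_3\big)
=T_{-r}\big(T_rG^+f_1\,\overline{T_rG^-f_2}\,T_rG^+f_3\big),\label{tri}\\
G^+=G_{\xi-\vartheta,\,h+2r\vartheta},\qquad G^-=G_{2\vartheta-\xi,\,-h-4r\vartheta}.\nonumber
\end{gather}
Now $H^1$ is an algebra on which $T_r$ is unitary. The choice $\vartheta=0$ therefore shows that $\cN$ is a bounded trilinear map on $X$. With $\vartheta=h=0$ and $\xi=\pm\alpha$ it also gives
\begin{equation}\label{nonres}
\big|\Lambda\big(f_1(\cdot-x_1),\dots,f_4(\cdot-x_4)\big)\big|\le Ce^{-\alpha|x_1-x_2+x_3-x_4|}\prod_i\|f_i\|_X .
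\end{equation}

We write Eq.~(\ref{stat}) as $Q=(1-\partial_t^2)^{-1}\cN(Q,Q,Q)$ on the real even elements of $X$. At $\ve=0$ and $Q=s$ the linearization is $1-6(1-\partial_t^2)^{-1}s^2$. This is a compact perturbation of the identity. It is injective, since the kernel of $-\partial_t^2+1-6s^2$ is spanned by the odd function $s'$. The implicit function theorem gives a solution with
\begin{equation}\label{Q}
\|Q-s\|_X\le C\ve .
\end{equation}
As $\beta$ is arbitrary, Cauchy's formula gives the same bound for any fixed number of derivatives. The implicit function theorem also gives the family of solitons with propagation constant $\omega$ near $1$. At $\omega=1$ it satisfies $dP/d\omega=1+O(\ve)$, so that $H_1'=-\omega$ and $H_1''$ is bounded.

The overlap of two tails is measured by $m(x)=\langle\cN(Q,Q,Q),Q(\cdot-x)\rangle$. Take $h=0$ and $\vartheta=\xi-\alpha$ in Eq.~(\ref{tri}), with $\xi$ slightly larger than $1$. It follows that $\cN(Q,Q,Q)-2s^3$ and its derivatives are $O(\ve e^{-\xi|t|})$. Since $Q=\frac12e^{-|t|}*\cN(Q,Q,Q)$ and $\int2s^3e^tdt=4$, there is $\delta>0$ such that
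\begin{equation}\label{m}
m^{(n)}(x)=8(-1)^ne^{-x}\big[1+O(\ve+e^{-\delta x})\big],\qquad n=0,1,2,\quad x\to\infty .
\end{equation}

\medskip

We now calculate the interaction of two and three solitons inside the cell. From here until the proof of Theorem 3 we assume $L>\pi/2$, so that $a<1$ and $\rho$ is as close to $a/2$ as we wish. For $r>0$ the dispersed pulse is
\[
s_r(t)=\frac{e^{it^2/4r}}{\sqrt{4\pi ir}}\,g_r\Big(\frac t{2r}\Big),\qquad
g_r(\kappa)=\int e^{-i\kappa x+ix^2/4r}\sech x\,dx ,
\]
and $s_{-r}=\bar s_r$. The function $g_r$ is even. Fix $r_0\in(\pi/2,L)$. For $r_0\le r\le L$ the contour can be moved to ${\rm Im}\,x=-\pi$, and the pole at $-i\pi/2$ gives
\begin{equation}\label{g}
g_r(\kappa)=2\pi e^{-i\pi^2/16r}e^{-\pi\kappa/2}+O(e^{-\pi\kappa}),\qquad\kappa\ge0 .
\end{equation}
This expansion may be differentiated in $\kappa$ and $r$. The range $|r|<r_0$ will give exponentially smaller contributions, by Eq.~(\ref{decay}) with $r_0$ in place of $L$.

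Equation (\ref{g}) gives $|s_r|^2=(\pi/r)e^{-\pi|t|/2r}+O(e^{-3\pi|t|/4r})$. The $n$th derivative in $x$ of $\int|s_r(t)|^2|s_r(t-x)|^2dt$ is therefore $(\pi/r)^2(-\pi/2r)^ne^{-\pi x/2r}[x+O(1)]$. Integrating over $r$, we find the cross-phase potential
\begin{equation}\label{W}
W^{(n)}(x)=4a(-a)^ne^{-ax}\big[1+O(x^{-1})\big],\qquad n=0,1,2 .
\end{equation}
This attraction has a longer range than the repulsion $e^{-x}$ because $a<1$. The condition $\cU'(x)=0$ reads $\ve=4e^{-x}/|W'(x)|$, and for large $x$ the right side decreases strictly to zero. This defines $\Delta(\ve)$ and proves Eq.~(\ref{bond}). We also obtain
\begin{equation}\label{curv}
a^2\ve e^{-a\Delta}=e^{-\Delta}\big[1+O(\Delta^{-1})\big],\qquad
\cU''(\Delta)=\sigma^2\big[1-a+O(\Delta^{-1})\big],\qquad \sigma\equiv4e^{-\Delta/2}.
\end{equation}

Three consecutive solitons are also coupled by the four-wave mixing term
\[
Y(x_1,x_2)=\Lambda\big(s(\cdot+x_1),s,s(\cdot-x_2),s\big).
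\]
We need it for $x_j=\Delta+\ell y_j$, where $\ell=2L/\Delta$ and $y_j$ is bounded. Its time integral at fixed $r>0$ equals
\[
\frac{e^{i(x_1^2+x_2^2)/4r}}{8\pi^2r}\int e^{i\kappa(x_1-x_2)}\,
g_r\Big(\frac{x_1}{2r}+\kappa\Big)g_r\Big(\frac{x_2}{2r}-\kappa\Big)\overline{g_r(\kappa)}^{\,2}d\kappa .
\]
We insert Eq.~(\ref{g}) in the two shifted factors. The range $|\kappa|>\Delta/4r$ is suppressed by the last factor. Up to an exponentially smaller error, the result is $\mathcal A_r(x_1-x_2)e^{Z/4r}$, with
\[
Z=i(x_1^2+x_2^2)-\pi(x_1+x_2),\qquad
\mathcal A_r(x)=\frac{e^{-i\pi^2/8r}}{2r}\int e^{i\kappa x}\,\overline{g_r(\kappa)}^{\,2}d\kappa .
\]
Parseval's identity gives $\mathcal A_L(0)=(2\pi I/L)e^{-i\pi^2/8L}$. One integration by parts in $r$ produces the endpoint term $-4L^2\mathcal A_Le^{Z/4L}/Z$, with a remainder smaller by $O(\Delta^{-1})$. Using $Z=2i\Delta^2+O(\Delta)$, we get
\[
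Y=\frac{4\pi|I|}{\Delta^2}e^{-a\Delta}\big[\cos(\varphi+y_1+y_2)+O(\Delta^{-1})\big].
\]
The same argument applies to derivatives, since $\partial_{y_j}e^{Z/4r}=[iL/r+O(\Delta^{-1})]e^{Z/4r}$. Thus, by Eq.~(\ref{curv}),
\begin{equation}\label{Y}
4\ve Y=\sigma^2\ell^2\big[\gamma\cos(\varphi+y_1+y_2)+O(\Delta^{-1})\big]\qquad\text{in }C^2\text{ as a function of }(y_1,y_2).
\end{equation}
This term is small compared with $b$, but it contributes to the stiffness of the bonds at leading order.

\medskip

We extend the calculation to a chain of $N$ solitons,
\[
V=\sum_{j=1}^NV_j,\qquad V_j=e^{i\theta_j}Q(t-t_j),\qquad \Delta_j=t_{j+1}-t_j>0 .
\]
Since each $V_j$ solves Eq.~(\ref{stat}), expansion of the action gives the exact formula
\begin{equation}\label{exact}
S(V)=NS(Q)-2\sum_{j<k}m(t_k-t_j)\cos(\theta_k-\theta_j)
-{\sum_{ijkl}}'\Big[\int V_i\bar V_jV_k\bar V_l\,dt+\ve\Lambda(V_i,V_j,V_k,V_l)\Big].
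\end{equation}
In the primed sum no index occurs more than twice. For one of its terms, let $d_1$ be the distance between the two outer centers and $d_2$ that between the two inner ones. Then $d_1+d_2\ge2\min_j\Delta_j$. By Eq.~(\ref{decay}), the two parts of the term and their derivatives in positions and phases are bounded by
\begin{equation}\label{quad}
C(1+d_1)e^{-\alpha(d_1+d_2)}\qquad\text{and}\qquad C\ve(1+d_1)e^{-\rho(d_1+d_2)} .
\end{equation}

Now let $\Delta_j=\Delta+\ell y_j$, with $|y_j|\le y_*\equiv1+2\gamma/(1-a)$. We call a quantity \textit{negligible} if it is $O(e^{-(1+\delta)\Delta})$ for some $\delta>0$. All constants depend only on $L$ until the end of the proof of Theorem 1. Recall that $\ve$ is of order $e^{-(1-a)\Delta}$.

At most $Cn^3$ quadruples whose extreme indices differ by $n$ straddle a given bond or contain a given index. By Eq.~(\ref{quad}) their total over all $n>n_0(L)$ is negligible, and so are all the local integrals. Among the finitely many other terms, those with $i-j+k-l\ne0$ are $O(\ve e^{-\alpha\Delta})$ by Eq.~(\ref{nonres}), hence negligible. If $i-j+k-l=0$, then $d_1+d_2=2\Delta\max(|i-j|,|k-j|)+O(1)$. When this maximum is at least $2$, the term is $O(\Delta\ve e^{-4\rho\Delta})$ and again negligible.

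There remain four cross-phase terms for each bond and four mixing terms for each consecutive triple. Replacing $Q$ by $s$ in them costs $O(\Delta\ve^2e^{-2\rho\Delta})$, which is negligible. Together with Eq.~(\ref{m}) this gives
\begin{align}
S(V)={}&NS(Q)-\sum_{j=1}^{N-1}\big[16e^{-\Delta_j}\cos(\theta_{j+1}-\theta_j)+4\ve W(\Delta_j)\big]\nonumber\\
&-4\ve\sum_{j=1}^{N-2}Y(\Delta_j,\Delta_{j+1})\cos(\theta_j-2\theta_{j+1}+\theta_{j+2})+\mathcal R .\label{chain}
\end{align}
Here $\mathcal R/N$ is negligible, as is each first or second partial derivative of $\mathcal R$ in the $\Delta_j$ and $\theta_j$. For the antiphase chain $\theta_j=\pi j$, Eqs.~(\ref{W})--(\ref{Y}) reduce this to
\begin{gather}
S(V)=NS(Q)-(N-1)b+\sigma^2\ell^2\big[\Phi(y)+O(N/\Delta)\big],\label{red}\\
\Phi(y)=\frac{1-a}2\sum_{j=1}^{N-1}y_j^2-\gamma\sum_{j=1}^{N-2}\cos(\varphi+y_j+y_{j+1}).\nonumber
\end{gather}
Each first or second partial derivative of the error in the bracket is $O(1/\Delta)$.

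\medskip

We next correct the antiphase chain to an exact real solution. To obtain estimates independent of $N$ we use the norms
\[
\|f\|_k=\|f\|_{W^{k,\infty}}+(N\Delta)^{-1/2}\|f\|_{H^k}.
\]
The modulation space $M^{\infty,1}(\mathbb R)$ is an algebra with $W^{2,\infty}\subset M^{\infty,1}\subset L^\infty$, and $T_r$ is bounded on it, uniformly for $|r|\le L$ \cite{mod}. With Leibniz's rule this gives $\|T_rf\|_k\le C\|f\|_{k+2}$ and $\|\cN(f,g,h)\|_3\le C\|f\|_5\|g\|_5\|h\|_5$. The nonlocal part of $\cN$ obeys the latter bound with an extra factor $\ve$.

The residual $F(V)$ is minus the sum of $\cN(V_i,V_j,V_k)$ over triples that are not all equal. Summing the pointwise bounds (\ref{decay}) before applying $T_{-r}$, we find
\begin{equation}\label{eta}
\|F(V)\|_3\le C\eta,\qquad \eta=\ve e^{-\rho\Delta}+e^{-\alpha\Delta}.
\end{equation}
Note that $\eta^2$ is negligible, even when multiplied by a power of $\Delta$.

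Let $s_j=(-1)^js(t-t_j)$ and $\zeta_j=\zeta(t-t_j)$, where $\zeta$ is smooth, odd, supported in $[-1,1]$, and $\langle\zeta,s'\rangle=1$. For one soliton, the problem
\[
(-\partial_t^2+1-6s_j^2)w_j-c_j\zeta_j=f,\qquad\langle w_j,\zeta_j\rangle=0,
\]
has a unique solution. It is bounded from $W^{3,p}$ to $W^{5,p}\times\mathbb R$ for $p=2,\infty$, by the Fredholm alternative. Choose cutoffs $\chi_j$ depending continuously on the positions, with $\sum\chi_j^2=1$ and derivatives $O(1/\Delta)$. We take $\chi_j=1$ within $\Delta/4$ of $t_j$, with at most two supports meeting at any point. Solve the above problem with source $\chi_jf$, and put $w=\sum\chi_jw_j$. Then
\[
\cL_0w-\sum c_j\zeta_j=f+O(\Delta^{-1}\|f\|_3),\qquad \cL_0=-\partial_t^2+1-6\sum s_j^2 .
\]
A Neumann series removes the error. We thus obtain a right inverse $f\mapsto(w,c)$ with $\|w\|_5+\max|c_j|\le C\|f\|_3$.

The operator $F'(V)-\cL_0$ tends to zero with $\ve$ as a map from $\|\cdot\|_5$ to $\|\cdot\|_3$, uniformly in $N$. The contraction principle, applied to $f$, now gives $U=V+w$ with
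\begin{equation}\label{LS}
F(U)=\sum_jc_j\zeta_j,\qquad\|w\|_5+\max_j|c_j|\le C\eta .
\end{equation}
Both $w$ and $c$ depend continuously on $y$.

It remains to choose the bond lengths so that all $c_j$ vanish. Summing the errors in the forces on individual solitons would lose a factor $N$. We therefore estimate directly the tension across each bond,
\[
\tau_j=2\sum_{i\le j}c_i\langle\zeta_i,U'\rangle .
\]
Translation invariance gives $\tau_N=2\langle F(U),U'\rangle=0$. Also $\langle\zeta_i,U'\rangle=(-1)^i+o(1)$. Hence it suffices to make $\tau_1,\dots,\tau_{N-1}$ vanish. We claim that
\begin{equation}\label{tension}
\tau_j=\frac{\partial S(V)}{\partial\Delta_j}+O(\Delta\eta^2).
\end{equation}

To see this, cut the chain at the middle of bond $j$. Write $U=U^-+U^+$ with $U^\pm=V^\pm+w^\pm$, where $V^-=\sum_{i\le j}V_i$ and $w^-$ is $w$ times a smooth step of unit width at the cut. The tails of $V^\pm$ on the opposite side give $2\langle F(U),(U^-)'\rangle=\tau_j+O(\eta^2)$. The left side is the derivative at $x=0$ of
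\begin{equation}\label{cross}
S\big(U^-(\cdot+x)+U^+\big)-S(U^-)-S(U^+).
\end{equation}
We expand Eq.~(\ref{cross}) in $w^\pm$, using the locality estimate
\begin{equation}\label{local}
|f_r(t)|\le C\|f\|_{W^{4,\infty}}\big[1+{\rm dist}(t,{\rm supp}f)\big]^{-2},\qquad|r|\le L .
\end{equation}
This estimate follows by splitting $f$ into pieces supported near the integers $n$. The identity $tT_r=T_r(t-2ir\partial_t)$ bounds each propagated piece by $C\|f\|_{W^{4,\infty}}(1+|t-n|)^{-3}$.

The term of order zero gives $\partial S(V)/\partial\Delta_j$. The term linear in $w^+$ is $2\langle F(V^-(\cdot+x)+V^+)-F(V^+),w^+\rangle$. It involves only triples that are not all equal and contain an index $\le j$. After $T_{-r}$ is moved onto $w^+$, the sum of their $x$ derivatives is $O(\eta)$ and decays exponentially for $t>t_{j+1}$. The factor $T_rw^+$ is $O(\eta)$ and, by Eq.~(\ref{local}), decays integrably to the left of the cut. This term therefore contributes $O(\Delta\eta^2)$. The term linear in $w^-$ is treated in the same way, after shifting $V^+$ instead of $U^-$. Every other term contains at least two factors $w^\pm$ and at least one factor from each side. Equations (\ref{decay}) and (\ref{local}) localize it at the cut and bound its derivative by $C\eta^2$. This proves Eq.~(\ref{tension}).

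Combining Eqs.~(\ref{red}) and (\ref{tension}), we have
\begin{equation}\label{force}
\frac{\tau_j}{\sigma^2\ell}=\frac{\partial\Phi}{\partial y_j}+O(\Delta^{-1}),
\end{equation}
uniformly in $j$ and $N$. On the faces $y_j=\pm y_*$ of the cube, $\pm\partial\Phi/\partial y_j\ge(1-a)y_*-2\gamma=1-a$. The Poincar\'e--Miranda theorem then gives a point of the cube where all tensions vanish. This yields the molecule of Theorem 1.

For its binding energy, Eqs.~(\ref{eta}) and (\ref{LS}) give $S(U)=S(V)+O(N\Delta\eta^2)$ and $P(U)/N=P(Q)+O(\Delta\eta)$. Since $H_1'=-1$ at $P(Q)$, the first-order change of the norm cancels in $E_N$, and
\[
E_N=NS(Q)-S(U)+O(N\Delta^2\eta^2)=(N-1)b+O(N\sigma^2\ell^2).
\]
This is Eq.~(\ref{sat}), and Theorem 1 is proved.

\medskip

A positive binding energy does not by itself imply stability, because oscillations of the relative phases turn out to carry negative energy. We now fix $N$ and begin by selecting an equilibrium of $\Phi$. Define the matrices $B$ and $D$ by $(By)_j=y_j+y_{j+1}$ and $(Dx)_j=x_{j+1}-x_j$. Let $\psi_j=\varphi+(By)_j$ and $\nu=\gamma/(1-a)$. The critical points of $\Phi$ are $y=-\nu B^T\sin\psi$, where
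\begin{equation}\label{psi}
\psi_j+\nu\,(\sin\psi_{j-1}+2\sin\psi_j+\sin\psi_{j+1})=\varphi,\qquad1\le j\le N-2,
\end{equation}
and terms with indices out of range are omitted. The Hessian of $\Phi$ is
\[
\cK=(1-a)\mathbb 1+\gamma B^T\diag(\cos\psi)B .
\]

We show that for $0<\varphi<\pi$ Eq.~(\ref{psi}) has exactly one solution in $[0,\pi]^{N-2}$, and that $\cK>0$ there. Any solution in this cube has $\psi_j\le\varphi$ and $2\nu\sin\psi_j\le\varphi-\psi_j$. In particular $\nu\sin\psi_j<\varphi/2$ for every $j$. If some $\psi_j$ vanished, the left side of its equation would then be smaller than $\varphi$. Thus $0<\psi_j\le\varphi$.

Put $x_j=\pi-\psi_j$ and $\mathsf C=\diag(\sin x_j/x_j)$. Equation (\ref{psi}) says that $(\nu BB^T\mathsf Cx)_j=x_j-(\pi-\varphi)<x_j$. The matrix $\nu BB^T\mathsf C$ has nonnegative entries and $x$ is a positive vector, so its spectral radius is less than one. Since $-\cos\psi_j=\cos x_j\le\sin x_j/x_j$, we conclude that
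\[
\cK\ge(1-a)(\mathbb 1-\nu B^T\mathsf CB)>0 .
\]
The Jacobian determinant of Eq.~(\ref{psi}) is $\det(\cK/(1-a))$. All solutions in the cube are therefore interior and nondegenerate, for every $\nu\ge0$. Their number does not depend on $\nu$, and it is one at $\nu=0$.

We extend this solution as an odd function of $\varphi$. Since $|\psi_j|\le|\varphi|$, it joins the nondegenerate solution $\psi=0$ at $\varphi=0$. We obtain a branch $y(\varphi)$, real analytic on $(-\pi,\pi)$, with $\cK(\varphi)>0$ and $|y_j|\le2\nu<y_*$. By Eq.~(\ref{force}) and the stability of the Brouwer degree, the molecule can be chosen with $y=y(\varphi)+o(1)$, uniformly for $\varphi$ in compact sets. We make this choice.

The matrix $A=DD^T$ has the eigenvalues $\lambda_k=4\sin^2(\pi k/2N)$, $1\le k\le N-1$. Let $\mu_k>0$ be the eigenvalues of $A\cK$. We define $\Sigma$ as the set of $\varphi$ at which some $\mu_i$ equals some $\lambda_k$. It is the zero set of the analytic function $\prod_k\det(A\cK(\varphi)-\lambda_k)$, so we only need to show that no factor vanishes identically.

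Suppose that one does, and let $M(\varphi)=A^{1/2}\cK(\varphi)A^{1/2}$. By continuity, for some small $\varphi\ne0$ the number $\lambda_k$ is the $i$th lowest eigenvalue of both $M(\varphi)$ and $M(0)$. Take a unit vector $v$ in the span of the first $i$ eigenvectors of $M(0)$ and orthogonal to the first $i-1$ eigenvectors of $M(\varphi)$. Then
\[
\lambda_k\le v^TM(\varphi)v\le v^TM(0)v\le\lambda_k .
\]
Since all $\cos\psi_j<1$, equality forces $y=A^{1/2}v$ to satisfy $By=0$ and $(1-a)Ay=\lambda_ky$. So $y$ is proportional to $(1,-1,1,\dots)$, which is an eigenvector of $A$ only for $N\le3$. For $N=2$ we would need $2(1-a)=2$, which is false. For $N=3$ we need $3(1-a)\in\{1,3\}$, that is $L=3\pi/4$, the excluded case.

\medskip

We can now analyze the full linearized equation. Substituting $u=e^{iz}(U+v)$ gives $v_z=\cJ v$, where $\cJ=-i\cL$ and $\cL=F'(U)$. We regard $H^1(\mathbb R;\mathbb C)$ as a real space. The flow preserves $\langle\cL v,v\rangle$ and the symplectic form $[f,g]=\langle if,g\rangle$, and $[\cJ f,g]=\langle\cL f,g\rangle$. Limits are taken as $\ve\to0$ with $\varphi\in K$. Introduce the $4N$ vectors
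\[
q_j=\frac{\partial V}{\partial t_j},\qquad q_{N+j}=\frac{\partial V}{\partial\theta_j},\qquad
p_j=\frac i2(t-t_j)s_j,\qquad p_{N+j}=\frac12\big(s_j+(t-t_j)s_j'\big).
\]
They satisfy $\cJ p_n=q_n+o(1)$ and $\|\cJ q_n\|_{H^1}=O(\Delta\eta)=o(\sigma)$. Moreover $2[q_j,p_j]\to1$ and $2[q_{N+j},p_{N+j}]\to-1$, while the other pairings tend to zero. Let $\Pi$ be the symplectic projection onto their span.

For one NLSE soliton, the kernel of the Hessian is spanned by $s'$ and $is$. The Hessian is bounded below by $c\|v\|_{H^1}^2$ on the symplectic complement of $s'$, $is$, $its$ and $s+ts'$ \cite{wein}. A partition of unity carries this bound over to $\cL$ on $\ker\Pi$.

The blocks of $\cJ$ with respect to $\Pi$ now behave as follows. The block on $\ker\Pi$ has a uniformly bounded inverse, by the Lax--Milgram lemma. The block on the range of $\Pi$ tends to a nilpotent matrix. The off-diagonal blocks tend to zero. Hence the resolvent of $\cJ$ is uniformly bounded on a small fixed circle about the origin. The associated spectral projection $\sP$ has rank $4N$, and $\|\sP-\Pi\|\to0$. Its range and kernel are invariant and orthogonal for both forms. On $\ker\sP$ the conserved form $\langle\cL v,v\rangle$ is coercive, so all solutions there are bounded.

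On the range of $\sP$ we need more accuracy. The formula
\[
\sP q_n-q_n=\frac1{2\pi i}\oint(\lambda-\cJ)^{-1}\cJ q_n\,\frac{d\lambda}\lambda=O(\Delta\eta)
\]
shows that $\langle\cL\sP q_n,\sP q_k\rangle-\langle\cL q_n,q_k\rangle$ is negligible. Let $\partial_n$ denote the parameter derivative with $q_n=\partial_nV$. We use the symmetry of the third derivative of $S$, the bound $\partial_n\partial_k[F(V)]=O(\Delta\eta)$, and the relation $F'(V)w=-F(V)+O(\Delta\eta^2)$. Up to negligible terms they give
\[
\langle F''(V)(w,q_n),q_k\rangle
=\langle\partial_n\partial_k[F(V)]-F'(V)\partial_n\partial_kV,\,w\rangle
=\langle F(V),\partial_n\partial_kV\rangle .
\]
To the same accuracy, therefore,
\[
2\langle\cL\sP q_n,\sP q_k\rangle=2\langle F'(V)q_n,q_k\rangle+2\langle F(V),\partial_n\partial_kV\rangle=\partial_n\partial_kS(V),
\]
which is known from Eqs.~(\ref{chain}) and (\ref{red}). In addition $\langle\cL\sP q_n,\sP p_k\rangle=o(\sigma)$. Also $[\sP q_n,\sP q_k]=o(\sigma)$, since the solitons overlap only by $O(\Delta e^{-\alpha\Delta})$.

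We use the coordinates
\[
v=\sP\sum_j\big(x_jq_j+\theta_jq_{N+j}+\sigma\tilde x_jp_j+\sigma\tilde\theta_jp_{N+j}\big).
\]
In them the form $2[\cdot,\cdot]/\sigma$ tends to $dx\wedge d\tilde x-d\theta\wedge d\tilde\theta$, and
\begin{equation}\label{form}
\frac{2\langle\cL v,v\rangle}{\sigma^2}\ \longrightarrow\ \big(|\tilde x|^2+x^TD^T\cK Dx\big)-\big(|\tilde\theta|^2+|D\theta|^2\big).
\end{equation}
Consequently $\cJ/\sigma$ tends to the generator of the system $\ddot x=-D^T\cK Dx$, $\ddot\theta=-D^TD\theta$. The form (\ref{form}) is positive on the eigenspaces of $\pm i\sqrt{\mu_k}$ and negative on those of $\pm i\sqrt{\lambda_k}$. For $\varphi\notin\Sigma$ these two sets of eigenvalues are disjoint. The corresponding spectral subspaces of $\cJ/\sigma$ then converge, so the conserved form is definite on each of them for small $\ve$. The flow on them is bounded, with the real frequencies
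\begin{equation}\label{freq}
\Omega_k^{\rm pos}=\sigma\big[\sqrt{\mu_k}+o(1)\big],\qquad
\Omega_k^{\rm ph}=\sigma\Big[2\sin\frac{\pi k}{2N}+o(1)\Big],\qquad1\le k\le N-1 .
\end{equation}

A four-dimensional spectral subspace remains, and it contains the generalized kernel of $\cJ$. The generalized kernel is symplectic and contains the null vectors $U'$ and $iU$, for which $[U',iU]=0$. It therefore fills the whole subspace. Since the range of $\cJ$ is symplectically orthogonal to its kernel, $\cJ$ maps this subspace into the span of $U'$ and $iU$. This produces the drift in Theorem 2 and completes its proof.

For the 2-soliton molecule, $\varphi$ plays no role. It is stable for all small $\ve$, with $\mu_1=2(1-a)$ and $\lambda_1=2$. For the 3-soliton molecule, $\psi+2\nu\sin\psi=\varphi$. Its squared frequencies, in units of $\sigma^2$, tend to $1-a+2\gamma\cos\psi$ and $3(1-a)$ for the positions, and to $1$ and $3$ for the phases. For general $N$, Eq.~(\ref{W}) gives $d\varphi/d\ln(1/\ve)\sim\Delta/[L(1-a)]$, so $\varphi$ is asymptotically equidistributed modulo $2\pi$. The links covered by Theorem 2 thus have density one on the scale $\ln(1/\ve)$.

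\medskip

Finally, we show that the threshold is sharp. Let $L<\pi/2$, so that we may take $\rho>1/2$. Consider a sequence of nonzero solutions $U$ with $\ve\to0$ and $P(U)\le P_0$. Pairing Eq.~(\ref{stat}) with $U$ and using the Gagliardo--Nirenberg inequality bounds $\|U\|_{H^1}$ from above and away from zero. The solutions then form a bounded Palais--Smale sequence for the action of the ordinary NLSE. By concentration compactness \cite{lions}, a subsequence is, up to $o(1)$ in $H^1$, a sum of a fixed number $N\ge1$ of solitons whose mutual distances tend to infinity.

Adjusting positions and phases, we write $U=V+w$ with $\langle w,q_n\rangle=0$ for all $n$. The description of the kernel quoted above, with a partition of unity, gives $\|w\|_{H^1}\le C\|F'(V)w\|_{H^{-1}}$. Hence $\|w\|_{H^1}\le C\|F(V)\|_{L^2}$. If $N=1$, then $F(V)=0$ and $w=0$, as claimed.

Suppose that $N\ge2$, and let $\Delta_j$ be the shortest bond. By Eq.~(\ref{decay}), $F(V)$ and $\partial_n[F(V)]$ are $O(e^{-\rho\Delta_j})$ in $L^2$. Pairing $F(U)=0$ with $q_n$ gives
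\[
\partial_nS(V)=-2\langle w,\partial_n[F(V)]\rangle+O(\|w\|_{H^1}^2)=O(e^{-2\rho\Delta_j})=o(e^{-\Delta_j}).
\]
Now translate together all solitons to the right of bond $j$, or rotate their phases together. By Eqs.~(\ref{m}), (\ref{exact}) and (\ref{quad}), the two corresponding derivatives of $S(V)$ are
\[
16e^{-\Delta_j}\big[\cos(\theta_{j+1}-\theta_j)+o(1)\big]\qquad\text{and}\qquad
16e^{-\Delta_j}\big[\sin(\theta_{j+1}-\theta_j)+o(1)\big].
\]
They cannot both be $o(e^{-\Delta_j})$. This contradiction proves Theorem 3.

\medskip

In conclusion, we have proved that one DM link supports antiphase molecules of every size, and that each size is linearly stable in most such links. As $\ve\to0$, binding sets in at $L=\pi/2$, where cross-phase attraction acquires a longer range than the repulsion of the tails. In terms of the usual map strength of the cell, $8R/\tau_{\rm FWHM}^2$, the threshold is $\pi/\ln^2(1+\sqrt2)\approx4.04$. The saturation of the binding energy, seen variationally for $N\le12$ in Ref.~\cite{source}, holds here for all $N$ in the form of Eq.~(\ref{sat}). To leading order each bond contributes the same energy $b$, and no value of $N$ is distinguished. It should be noted that the theorems concern the averaged equation with small $\ve$, so they do not cover the experimental fiber of Ref.~\cite{exp3}, which has no uniform section. The stability is linear, and the bound $\ve_1$, unlike $\ve_0$, depends on $N$. Nonlinear stability and the borderline case $L=\pi/2$ remain open.

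\end{document}
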